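\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\tA}{\widetilde{\A}}
\newcommand{\tB}{\widetilde{\B}}
\newcommand{\dgcat}{\mathsf{dgcat}}
\newcommand{\Hmo}{\mathsf{Hmo}}
\newcommand{\Bim}{\mathsf{Bim}}
\newcommand{\rep}{\mathsf{rep}}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\pretr}{pretr}
\DeclareMathOperator{\Ho}{Ho}

\begin{document}
\title{Additive invariants of dg categories: a direct proof}
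\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Tabuada's theorem on the universal additive
invariant of dg categories, over any commutative ring. It uses only
basic facts about dg modules and resolutions, and it proves on the way
that the morphisms of the Morita homotopy category are bimodules. The
Morita model structure is no longer needed. We give a separate short
construction of it.

\medskip\noindent\textsc{R\'esum\'e.}
Nous d\'emontrons directement, sur tout anneau commutatif, le
th\'eor\`eme de Tabuada sur l'invariant additif universel. La structure
de mod\`eles de Morita n'y intervient pas; nous la construisons \`a part.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

This article concerns the theorem of Tabuada \cite[\S6]{Tab} on which
the theory of noncommutative pure motives rests \cite{Tour}. Let
$\Hmo_0$ be the category of small dg categories whose morphism groups
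are the Grothendieck groups of right perfect bimodules. The theorem says
that
$$\mathcal{U}_a:\dgcat\longrightarrow\Hmo_0$$
is universal among the functors to additive categories which invert
Morita dg functors and split semi-orthogonal decompositions. We prove
it, with the four equivalent conditions of the original statement
(Theorem~\ref{main} and Corollary~\ref{univ}), from the three basic
facts recalled in Section~\ref{conv}.

The weight of the original proof lies in identifying the morphisms of
the localization $\Hmo$ with bimodules. This takes three model
structures on $\dgcat$ \cite{cras} \cite{Tab} and To\"en's computation
of mapping spaces \cite{Toen}. The shortest route we know in the
literature replaces To\"en's argument by that of Canonaco and Stellari
\cite{CS}. They show that $\dgcat$ is a category of fibrant objects, use
Brown's description of its localization at the quasi-equivalences, and
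prove a restriction theorem along the Yoneda embedding. One must then
still pass to Morita dg functors.

We never compute the morphisms of a localization. Instead we check that
the category of bimodules has its universal property. A right perfect
bimodule is a dg functor $X$ into perfect modules, and the Yoneda
embedding $h$ into perfect modules is Morita. So a Morita invariant $E$
has to take the value
$$E(h)^{-1}E(X)$$
on $X$. One acyclic complex shows that this value is well defined, and
functoriality follows formally (Lemmas~\ref{htp} and~\ref{comp}).
Semi-orthogonal decompositions are then split by one explicit exact
sequence of bimodules (Lemma~\ref{split}), so that they need not be
lifted to categories of bimodules. Section~\ref{model}, on which nothing
else depends, recovers the Morita model structure from that of
\cite{cras}, with no presentations of iterated cones or homotopy
idempotents.

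Several ingredients are borrowed. The formula above is modelled on
Keller's definition of the map induced by a bimodule in cyclic homology
\cite{Inv}, and the plan resembles Higson's characterization of
$KK$-theory \cite{Higson}. The path category in Lemma~\ref{htp} comes
from \cite[2.9]{Drinfeld} and \cite{Path}. Both it and the extension of
dg functors to modules are also central in \cite{CS}. The calculus of
bimodules is standard; see \cite{Imamura}, which also gives a universal
property in the language of proarrow equipments. Our proof of
$3)\Rightarrow2)$ in Theorem~\ref{main} is a dual form of the one in
\cite[\S4]{Tab}. Section~\ref{model} uses a homotopy idempotent functor,
as in \cite{BF} \cite{Stan}, and a solution set in the manner of
J.~Smith \cite{Beke}. The theorems themselves are due to Tabuada and
To\"en; our contribution is the shorter route to them.

\section{Conventions}\label{conv}

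We fix a commutative ring $k$ and write $\dgcat$ for the category of
small dg $k$-categories, the empty one included. For $\B$ in $\dgcat$,
let $\Mod\B$ be the dg category of right dg modules, $\D(\B)$ the
derived category and $h:\B\to\Mod\B$ the Yoneda embedding. A module $M$
is \emph{h-projective} if $\Hom(M,-)$ preserves acyclicity. It is
\emph{perfect} if it lies in the thick subcategory of $\D(\B)$ generated
by the $h(b)$. The h-projective perfect modules form a large full dg
subcategory $\per\B$ of $\Mod\B$.

A dg functor $F:\A\to\B$ is \emph{Morita} if it induces
quasi-isomorphisms on Hom complexes and every $h(b)$ lies in the thick
subcategory generated by the $h(Fa)$. Quasi-equivalences are Morita.
We use the following facts.

\begin{itemize}
\item[(F1)] Every module has a semi-free, hence h-projective,
resolution, and the homotopy category of h-projective modules is
equivalent to $\D(\B)$. Tensoring over $\B$ with an h-projective module
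preserves quasi-isomorphisms. Short exact sequences of modules give
triangles in $\D(\B)$. See \cite[\S\S3, 4, 6]{Keller}.
\item[(F2)] If $F:\A\to\B$ is Morita, derived extension and restriction
of scalars are inverse equivalences between $\D(\A)$ and $\D(\B)$, and
both preserve perfect modules. See \cite[4.2, 5.3]{Keller}.
\item[(F3)] For every $\A$ there is a quasi-equivalence
$q=q_\A:\tA\to\A$ such that the Hom complexes of $\tA$ are h-projective
over $k$. A semi-free resolution will do; see
\cite[Lemma~13.5, arXiv numbering]{Drinfeld}.
\end{itemize}

We fix the $q_\A$, with no functoriality required. We take the identity
whenever the Hom complexes of $\A$ are already h-projective, as they
always are over a field.

\section{Bimodules}\label{bim}

An $\A$-$\B$-bimodule is a dg functor $X:\A\to\Mod\B$. Put
$X_!=-\otimes_\A X:\Mod\A\to\Mod\B$. The unit and associativity of the
tensor product read
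$$X_!h\cong X,\qquad h_!\cong\mathrm{id},\qquad (Y_!X)_!\cong Y_!X_!\,.$$
For $F:\A\to\B$ we abbreviate $(hF)_!$ to $F_!$. If $X$ has values in
$\per\B$, then $X_!$ sends $\per\A$ to $\per\B$. Indeed, its right
adjoint $N\mapsto\Hom(X(-),N)$ preserves acyclicity, and $X_!$ is exact
on homotopy categories and sends representable modules to perfect ones.

Let $\rep(\A,\B)$ be the full triangulated subcategory of
$\D(\A^{op}\otimes^{\mathbb L}\B)=\D(\tA^{op}\otimes\B)$ formed by the
bimodules with perfect values. This is the category $\rep_{mor}(\A,\B)$
of \cite{Tab}. It is essentially small: an infinite cardinal which bounds
the sizes of $k$, $\tA$ and $\B$ also bounds the cohomology of each of
its objects, and hence the resolution built by killing cycles.

An h-projective bimodule $\tA\to\Mod\B$ has h-projective values, because
evaluation at $a$ has the right adjoint $N\mapsto\Hom_k(\tA(-,a),N)$,
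which preserves acyclicity. So every object of $\rep(\A,\B)$ is
represented by a dg functor $X:\tA\to\per\B$, and two isomorphic
representatives receive quasi-isomorphisms from a third. We use only
such representatives. By (F1), $Y_!X$ then computes
$X\otimes^{\mathbb L}_\B Y$. It is exact, and invariant under
quasi-isomorphisms, in each variable.

\begin{lemma}\label{mor}
If $F:\B\to\C$ is Morita, then $F_!:\rep(\A,\B)\to\rep(\A,\C)$ is an
equivalence.
\end{lemma}
\begin{proof}
By the preceding paragraph, derived extension and restriction of
bimodules along $F$, together with their unit and counit, commute with
evaluation at each object of $\tA$. Apply (F2).
\end{proof}

Let $\Bim$ have the small dg categories as objects, and the isomorphism
classes of $\rep(\A,\B)$ as morphisms from $\A$ to $\B$. By
Lemma~\ref{mor}, a morphism $x:\A\to\B$ is represented by $q_!X'$ for
some $X':\tA\to\per\tB$, unique up to isomorphism in $\rep(\A,\tB)$. If
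$y$ is represented by $Y:\tB\to\per\C$, we define $y\circ x$ as the
class of $Y_!X'$. Under the equivalences
$\rep(\A,\tB)\simeq\rep(\A,\B)$ this is the tensor product of bimodules,
so it is associative and unital.

For a dg functor $X:\A\to\per\B$, let $[X]:\A\to\B$ be the class of
$Xq_\A$. The identities are the $[h]$. For $F:\A\to\B$, put $U(F)=[hF]$.

An \emph{envelope} of $X:\A\to\per\B$ is a small full dg subcategory
$\Pp\subset\per\B$ containing all the $h(b)$ and all the $X(a)$. It
gives a diagram in $\dgcat$
$$\A\xrightarrow{\ X_\Pp\ }\Pp\xleftarrow{\ h_\Pp\ }\B\,.$$
The dg functor $h_\Pp$ is Morita. Indeed, it is fully faithful, the
$h(b)$ generate $\mathrm H^0(\per\B)$ as a thick subcategory, and the
exact functor $M\mapsto\Hom(-,M)|_\Pp$ from $\mathrm H^0(\per\B)$ to
$\D(\Pp)$ sends each object of $\Pp$ to the module it represents.

\begin{lemma}\label{frac}
\begin{itemize}
\item[a)] For $X:\A\to\per\B$ and $Y:\B\to\per\C$ we have
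$[Y]\circ[X]=[Y_!X]$.
\item[b)] $U:\dgcat\to\Bim$ is a functor which inverts the Morita dg
functors.
\item[c)] If $x:\A\to\B$ is represented by $X:\tA\to\per\B$, with
envelope $\Pp$, then
$$x\circ U(q_\A)=[X]=U(h_\Pp)^{-1}\circ U(X_\Pp)\,.$$
\end{itemize}
\end{lemma}
\begin{proof}
Since $(Yq)_!X'\cong Y_!(q_!X')$, composition with $[Y]$ is the map
induced by $Y_!:\rep(\A,\B)\to\rep(\A,\C)$. This gives a). In particular
$[Y]\circ U(F)=[YF]$, so $U$ is a functor. If $F$ is Morita, composition
with $U(F)$ is bijective for every $\A$ by Lemma~\ref{mor}, so $U(F)$ is
invertible.

The morphism $U(q_\A)$ is represented by $q_!h$, so $x\circ U(q_\A)$ is
represented by $X_!h\cong X$. Finally, the inclusion
$\iota:\Pp\to\per\B$ satisfies $[\iota]\circ U(h_\Pp)=[h]=1$ and
$[\iota]\circ U(X_\Pp)=[X]$.
\end{proof}

\section{Morita dg functors}

Let $E:\dgcat\to\mathsf C$ be a functor, to an arbitrary category, which
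inverts the Morita dg functors.

\begin{theorem}\label{loc}
There is a unique functor $\overline E:\Bim\to\mathsf C$ such that
$\overline EU=E$. Thus $\Bim$ is the localization $\Hmo$ of $\dgcat$ at
the Morita dg functors.
\end{theorem}

For $X:\A\to\per\B$ with envelope $\Pp$, put
$$\br X=E(h_\Pp)^{-1}E(X_\Pp):E(\A)\longrightarrow E(\B)\,.$$
Enlarging $\Pp$ does not change this morphism, so it is independent of
$\Pp$. From the definition, $\br h=1$ and $\br{XF}=\br XE(F)$ for every
dg functor $F$ with target $\A$.

\begin{lemma}\label{htp}
If $f:X\to Y$ is a quasi-isomorphism between dg functors $\A\to\per\B$,
then $\br X=\br Y$.
\end{lemma}
\begin{proof}
Let $\Pp$ be a common envelope. Define a small dg category $\Pp'$ as
follows. Its objects are the homotopy equivalences $u:M\to N$ of $\Pp$.
The complex of morphisms from $u$ to $u':M'\to N'$ consists of the
elements of $\Hom(\Cone u,\Cone u')$ which map $N$ into $N'$. Passing to
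the quotient $M[1]$ and shifting back gives a dg functor $s:\Pp'\to\Pp$.
Restricting to $N$ gives a dg functor $t:\Pp'\to\Pp$. The dg functor
$\delta:M\mapsto\mathrm{id}_M$, which acts on morphisms by diagonal
matrices, is a section of both.

On Hom complexes, $s$ is surjective with kernel $\Hom(\Cone u,N')$. This
kernel is acyclic, since $\Cone u$ is contractible. As $s$ is also
surjective on objects, it is a quasi-equivalence. Hence $E(\delta)$ is
invertible and $E(s)=E(\delta)^{-1}=E(t)$.

By (F1), each $f_a$ is a homotopy equivalence. So the bimodule $\Cone f$
defines a dg functor $H:\A\to\Pp'$, $a\mapsto f_a$, with $sH=X_\Pp$ and
$tH=Y_\Pp$. Therefore $E(X_\Pp)=E(Y_\Pp)$.
\end{proof}

\begin{lemma}\label{comp}
For $X:\A\to\per\B$ and $Y:\B\to\per\C$ we have $\br{Y_!X}=\br Y\br X$.
\end{lemma}
\begin{proof}
Let $\Pp$ be an envelope of $X$ and $Z:\Pp\to\per\C$ the restriction of
$Y_!$. Since $Zh_\Pp\cong Y$, Lemma~\ref{htp} gives
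$\br ZE(h_\Pp)=\br Y$. Hence
$$\br{Y_!X}=\br ZE(X_\Pp)=\br YE(h_\Pp)^{-1}E(X_\Pp)=\br Y\br X\,.$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{loc}]
If $x$ is represented by $X:\tA\to\per\B$, Lemma~\ref{frac}~c) forces
$$\overline E(x)=\br XE(q_\A)^{-1}.$$
This is well defined by Lemma~\ref{htp}. We have
$\overline EU(F)=\br{hFq_\A}E(q_\A)^{-1}=E(F)$; in particular identities
are preserved. Let $x:\A\to\B$ and $y:\B\to\C$ be represented by $q_!X'$
and $Y$. By Lemma~\ref{comp}, $\br{q_!X'}=E(q_\B)\br{X'}$, and so
$$\overline E(y)\overline E(x)=\br Y\br{X'}E(q_\A)^{-1}
=\br{Y_!X'}E(q_\A)^{-1}=\overline E(y\circ x)\,.$$
\end{proof}

From now on we write $\Hmo$ for $\Bim$, and $F$ for $U(F)$.

\section{Invariants}\label{inv}

Let $\Hmo_0$ have the same objects as $\Hmo$ and the morphism groups
$K_0(\rep(\A,\B))$. The composition of $\Hmo$ comes from a functor which
is exact in each variable, so it induces a bilinear composition on these
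groups. Let $\mathcal U_a$ be the composite $\dgcat\to\Hmo\to\Hmo_0$.

\begin{lemma}\label{split}
Let $i:\B\to\A$ and $j:\C\to\A$ be inclusions of full dg subcategories.
Suppose that $\A(c,b)$ is acyclic for all $b\in\B$, $c\in\C$, and that
the $h(b)$ and $h(c)$ generate the perfect $\A$-modules as a thick
subcategory. Then $i$ and $j$ make $\A$ the direct sum of $\B$ and $\C$
in $\Hmo_0$.
\end{lemma}
\begin{proof}
Let $\A'$ have the objects $\mathrm{ob}\,\B\sqcup\mathrm{ob}\,\C$ and
the Hom complexes of $\A$, except that $\A'(c,b)=0$ for $b\in\B$,
$c\in\C$. By hypothesis $\A'\to\A$ is Morita, so we may assume that
$\A=\A'$.

As there are now no nonzero morphisms from $\C$ to $\B$, we have a dg
functor $p:\A\to\per\B$ equal to $h$ on $\B$ and to $0$ on $\C$, and a
dg functor $r:\A\to\per\C$ equal to $0$ on $\B$ and to $h$ on $\C$. In
$\Hmo_0$,
$$[p]\,i=1,\qquad[p]\,j=0,\qquad[r]\,i=0,\qquad[r]\,j=1\,.$$
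For the same reason, $b\mapsto0$, $c\mapsto h(c)$ is a sub-bimodule of
$h:\A\to\per\A$. It is isomorphic to $j_!r$, and the quotient,
$b\mapsto h(b)$, $c\mapsto0$, is isomorphic to $i_!p$. The exact
sequence
$$0\longrightarrow j_!r\longrightarrow h\longrightarrow i_!p
\longrightarrow0\,,$$
restricted along $q_\A$, gives $i\,[p]+j\,[r]=1$.
\end{proof}

The empty dg category is a zero object of $\Hmo_0$, and the lemma
applies to disjoint unions. So $\Hmo_0$ is additive.

A \emph{semi-orthogonal decomposition} of a pretriangulated dg category
$\A$ is a pair of full pretriangulated dg subcategories $\B$, $\C$ such
that $\mathrm H^0(\B)$ and $\mathrm H^0(\C)$ generate the triangulated
category $\mathrm H^0(\A)$ and all morphisms from $\mathrm H^0(\C)$ to
$\mathrm H^0(\B)$ vanish.

Let $\mathrm T(\A)$ be the tensor product of $\A$ with the $k$-linear
category generated by one arrow $1\to2$. It comes with two inclusions
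$i_1,i_2:\A\to\mathrm T(\A)$ and a morphism $m:i_1\to i_2$. (Morphisms of
dg functors are closed and of degree $0$.) A morphism $f:X\to Y$ of dg
functors on $\A$ is the same thing as a dg functor $W_f$ on
$\mathrm T(\A)$, with $W_fi_1=X$, $W_fi_2=Y$ and $W_fm=f$.

Let $\Phi:\Hmo\to\mathsf C$ be a functor to an additive category.

\begin{theorem}\label{main}
The following are equivalent.
\begin{itemize}
\item[1)] $\Phi$ factors through an additive functor
$\Hmo_0\to\mathsf C$.
\item[2)] $\Phi(Y)=\Phi(X)+\Phi(Z)$ for all $\A$, $\B$ and every
triangle $X\to Y\to Z\to X[1]$ of $\rep(\A,\B)$.
\item[3)] For every $\A$, the morphism
$(\Phi(i_1)\ \ \Phi(i_2)):\Phi(\A)\oplus\Phi(\A)\to\Phi(\mathrm T(\A))$
is invertible.
\item[4)] For every semi-orthogonal decomposition $(\B,\C)$ of a
pretriangulated $\A$, the inclusions induce an isomorphism
$\Phi(\B)\oplus\Phi(\C)\to\Phi(\A)$.
\end{itemize}
\end{theorem}

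\begin{proof}
The equivalence of 1) and 2) is the definition of $K_0$, and
Lemma~\ref{split} gives $1)\Rightarrow4)$.

$4)\Rightarrow3)$. The embedding $\A\to\pretr\A$ into finite twisted
complexes \cite{BK} is Morita and natural in $\A$. The dg functors
$\pretr(i_1)$ and $\pretr(i_2)$ are full embeddings. Their images form a
semi-orthogonal decomposition of $\pretr\mathrm T(\A)$, since together
they contain $\mathrm T(\A)$ and $\mathrm T(\A)(i_2a,i_1a')=0$. Apply 4)
to it.

$3)\Rightarrow2)$. For $\A=\emptyset$, condition 3) says that the
codiagonal of $\Phi(\emptyset)$ is invertible, so $\Phi(\emptyset)=0$. A
zero bimodule factors through $\emptyset$ in $\Hmo$. Hence $\Phi[X]=0$
for every acyclic bimodule $X$. Now let $\A$ be arbitrary and put
$$e=\Phi[hi_1]-\Phi[hi_2]+\Phi[\Cone(hm)]:
\Phi(\A)\longrightarrow\Phi(\mathrm T(\A))\,.$$
Let $f:X\to Y$ be a morphism of dg functors $\A\to\per\B$. The dg
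functor $(W_f)_!$ takes $hm$ to $f$ and commutes with cones. So
Lemma~\ref{frac}~a) gives
\begin{equation}\label{defect}
\Phi[W_f]\circ e=\Phi[X]-\Phi[Y]+\Phi[\Cone f]\,.
\end{equation}
Take $\B=\A$. The right hand side vanishes for the identity $u:h\to h$
and for $v:0\to h$. Moreover
$$\begin{pmatrix}\Phi[W_u]\\ \Phi[W_v]\end{pmatrix}
\begin{pmatrix}\Phi(i_1)&\Phi(i_2)\end{pmatrix}
=\begin{pmatrix}1&1\\0&1\end{pmatrix}.$$
By 3), the column is invertible. It annihilates $e$, so $e=0$. Thus the
right hand side of \eqref{defect} vanishes for all $\A$, $\B$ and $f$.

Every triangle of $\rep(\A,\B)$ is isomorphic to the cone triangle of a
morphism $f$ of h-projective bimodules $\tA\to\per\B$. Apply the above
to $\tA$ and compose with $\Phi(q_\A)^{-1}$. By Lemma~\ref{frac}~c),
this gives 2).
\end{proof}

An \emph{additive invariant} is a functor from $\dgcat$ to an additive
category which inverts the Morita dg functors and satisfies 4).

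\begin{corollary}\label{univ}
The functor $\mathcal U_a$ is an additive invariant. For every additive
category $\mathsf C$, composition with $\mathcal U_a$ is an isomorphism
from the category of additive functors $\Hmo_0\to\mathsf C$ to the
category of additive invariants with values in $\mathsf C$.
\end{corollary}
\begin{proof}
The first claim follows from Lemmas~\ref{frac}~b) and~\ref{split}. Every
additive invariant factors through $\mathcal U_a$ by Theorems~\ref{loc}
and~\ref{main}. By Lemma~\ref{frac}~c), the morphism groups of $\Hmo_0$
are generated by composites of dg functors and inverses of dg functors.
So the factorization is unique, and a transformation which is natural on
$\dgcat$ is natural on $\Hmo_0$.
\end{proof}

\begin{remark}
One may require, as in \cite{BO}, that the two parts of a decomposition
be admissible. The theorem is unaffected, because the decomposition used
in $4)\Rightarrow3)$ is of this kind. Indeed, on twisted complexes there
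are dg adjunctions
$$W_{\mathrm{id}\to0}\dashv i_1\dashv W_{\mathrm{id}=\mathrm{id}}
\dashv i_2\dashv W_{0\to\mathrm{id}}\,,$$
as one sees on the objects of $\mathrm T(\A)$.
\end{remark}

\begin{remark}
Replace `thick' by `strictly full triangulated' throughout
Sections~\ref{conv}--\ref{inv}. The Morita dg functors become the
quasi-equiconic ones, and the same proofs give the analogous theorem for
$\mathsf{Hec}$ and $\mathsf{Hec}_0$ in \cite[\S4]{Tab}.
\end{remark}

\section{Model structure}\label{model}

In this section only, we use two more results, both also used in
\cite{Tab}.

\begin{itemize}
\item[(Q1)] The locally presentable category $\dgcat$ has a cofibrantly
generated model structure whose weak equivalences are the
quasi-equivalences. Its fibrations are surjective on Hom complexes. Its
trivial fibrations are the dg functors which are surjective on objects
and induce surjective quasi-isomorphisms on Hom complexes \cite{cras}.
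\item[(Q2)] In a locally presentable category, a subcategory $W$ and
sets of morphisms $I$, $J$ define a cofibrantly generated model
structure if $W$ has the two-out-of-three property and is closed under
retracts, $J\text{-cell}\subset W\cap I\text{-cof}$, and
$I\text{-inj}=W\cap J\text{-inj}$ \cite[2.1.19]{Hovey}.
\end{itemize}

Let $I$ and $J_0$ be the generating cofibrations and generating trivial
cofibrations of (Q1). Below, cofibrations, trivial fibrations and $\Ho$
refer to (Q1).

Consider the full inclusions $\A\subset\B$ which are Morita and such
that $\B$ has finitely many objects and is generated by finitely many
morphisms. Up to isomorphism they form a set. For each of them, choose a
trivial fibration $\A'\to\A$ with $\A'$ cofibrant, and factor $\A'\to\B$
as a cofibration $\A'\to\B'$ followed by a trivial fibration $\B'\to\B$.
Let $J$ consist of $J_0$ and these dg functors $\A'\to\B'$. Let $W$ be
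the class of Morita dg functors.

\begin{theorem}\label{mod}
The data $W$, $I$, $J$ define a cofibrantly generated model structure on
$\dgcat$.
\end{theorem}

\begin{remark}
This is the structure of \cite[\S5]{Tab}, since it has the same
cofibrations and weak equivalences. Our set $J$ differs from the one
given there, about which we make no claim.
\end{remark}

We need a small and strictly functorial version of $\per$. An object of
$M\A$ is a family $(a_s,n_s)_{s\in S}$ of objects of $\A$ and integers,
with $S\subset\mathbb N$, together with a matrix $\alpha$ of morphisms
of $\A$. We require that $\alpha$ strictly lower the index $s$ and that
$(\bigoplus_sh(a_s)[n_s],\,d+\alpha)$ be a perfect dg module. Such a
module is semi-free. The morphisms of $M\A$ are those of modules, that
is, column-finite matrices. Dg functors act entry by entry, so $M$ is an
endofunctor of $\dgcat$, with a natural embedding $\eta:\A\to M\A$.

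A perfect module is a homotopy retract of a finite twisted complex $N$.
It is therefore quasi-isomorphic to the mapping telescope of an
endomorphism of $N$, and this telescope has the above form. So
$\mathrm H^0(M\A)$ is equivalent to the category of perfect objects of
$\D(\A)$, and $\mathrm H^0(MF)$ is derived extension of scalars. As for
envelopes, $\eta$ is Morita. By (F2) and the definition, $F$ is Morita
if and only if $\mathrm H^0(MF)$ is an equivalence. In particular $W$
has the two-out-of-three property, is closed under retracts and
contains $J$.

\begin{lemma}\label{cell}
We have $J\text{-cell}\subset W\cap I\text{-cof}$.
\end{lemma}
\begin{proof}
The elements of $J$ are cofibrations. The class $W$ is closed under
transfinite composition, because filtered colimits of complexes are
exact and every object of the colimit comes from some stage. It remains
to treat pushouts. Let $i:\A\to\B$ be a Morita cofibration and
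$f:\A\to\C$ any dg functor. Let $\E$ be the pushout, with
$j:\C\to\E$ and $g:\B\to\E$.

Pushout along $f$ is a left Quillen functor from $\A/\dgcat$ to
$\C/\dgcat$. Its right adjoint preserves weak equivalences, and $\B$ is
cofibrant under $\A$. So for every $\mathcal Z$ under $\C$, composition
with $g$ is a bijection
$$\Hom_{\Ho(\C/\dgcat)}(\E,\mathcal Z)\xrightarrow{\ \sim\ }
\Hom_{\Ho(\A/\dgcat)}(\B,\mathcal Z)\,.$$
Since $Mi$ is a quasi-equivalence, we can define $\rho:\E\to M\C$ in
$\Ho(\C/\dgcat)$ by $\rho g=(Mf)(Mi)^{-1}\eta_\B$. Then
$(Mj)\rho g=(Mg)\eta_\B=\eta_\E g$, so $(Mj)\rho=\eta_\E$. Also
$\rho j=\eta_\C$, because $\C$ is initial in $\Ho(\C/\dgcat)$.

View $\mathrm H^0M$ as a functor to small categories and isomorphism
classes of functors. It descends to $\Ho(\C/\dgcat)$ and inverts $\eta$.
The image of $\rho$ thus has a left and a right inverse, so it is
invertible. Hence the image of $j$ is invertible, and $j$ is Morita.
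\end{proof}

\begin{lemma}\label{inj}
We have $I\text{-inj}=W\cap J\text{-inj}$.
\end{lemma}
\begin{proof}
Trivial fibrations are Morita and lift against cofibrations. Conversely,
let $p:\C\to\E$ be in $W\cap J\text{-inj}$. As $J_0\subset J$, it
induces surjective quasi-isomorphisms on Hom complexes. So it is a
trivial fibration onto a full subcategory $\E_0$ of $\E$. We must show
that every object $y$ of $\E$ lies in $\E_0$.

Since $p$ is Morita, there are a finite twisted complex $N$ over $\E_0$,
closed morphisms $u:y\to N$ and $v:N\to y$, and a homotopy $w$ with
$dw=vu-1$. Let $\B\subset\E$ be the dg subcategory generated by $y$, the
objects occurring in $N$, and the entries of $u$, $v$, $w$ and of the
differential of $N$. Let $\A$ be the full subcategory of $\B$ on its
objects lying in $\E_0$. The same equations hold over $\B$, so
$\A\subset\B$ is Morita. Let $\A'\to\B'$ be the corresponding element
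of~$J$.

As $\A'$ is cofibrant, $\A'\to\A\to\E_0$ lifts to $\C$. As $p$ is in
$J\text{-inj}$, the dg functor $\B'\to\B\to\E$ then lifts to $\C$ too.
Its image contains $y$, so $y$ lies in $\E_0$.
\end{proof}

With Lemmas~\ref{cell} and~\ref{inj}, all the hypotheses of (Q2) hold,
and Theorem~\ref{mod} follows.

\end{document}
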